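\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Quantum Automorphism Groups and Quantum Isomorphism Classes of Quantum Graphs on $M_3$}
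\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsuda \cite{Mat} determined the quantum automorphism groups and the quantum isomorphism classes of undirected reflexive quantum graphs on $M_2$. We solve both problems on $M_3$, for every faithful state and with no symmetry assumption on the graph. Exactly $23$ quantum groups occur in the tracial case. A quantum isomorphism class contains at most two isomorphism classes, and we find all classes that contain two. We also show that a compact quantum group is the quantum automorphism group of a quantum graph on some $M_n$ if and only if its Hopf $*$-algebra is finitely presented.
\end{abstract}

\section{Introduction}

Quantum graphs entered quantum information theory as operator systems in the work of Duan, Severini, Winter \cite{DSW}. Their description by adjacency operators is due to Musto, Reutter, Verdon \cite{MRV}. Brannan et al.\ \cite{BCE} extended it to nontracial states and attached a quantum automorphism group to every quantum graph.

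The smallest noncommutative case is well understood. Matsuda \cite{Mat} and, for the trace, Gromada \cite{Gro} showed that each faithful state on $M_2$ carries four undirected reflexive quantum graphs. Matsuda identified their quantum automorphism groups as $SO(3)$, $O(2)$, $SO_q(3)$ and $\T$, and proved that the tracial graphs are quantum isomorphic to classical ones. Kiefer, Sch\"afer \cite{KS} later classified the directed quantum graphs on $M_2$.

On $M_3$ the isomorphism classes form continuous families of dimension up to eight, and the known results concern the two extremes. Hayes, Jess, Kornell, Salinas Schmeis \cite{HJKS} classified the vertex-transitive tracial graphs and computed their classical automorphism groups. Chirvasitu, So{\l}tan, Wasilewski \cite{CSW} proved that a generic tracial graph on $M_n$, $n\ge3$, has trivial quantum automorphism group if its operator system has dimension between $3$ and $n^2-2$. The present paper treats all quantum graphs on $M_3$.

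Matsuda also raised the Frucht problem for quantum graphs. Brannan, Gromada, Matsuda, Skalski, Wasilewski \cite{BGMSW} realized every finite quantum group as a quantum automorphism group, and left open whether every compact matrix quantum group can be realized. The method that we use on $M_3$ answers this question too.

\subsection{Presentation of results}

In section 2, we replace a quantum isomorphism by a unitary matrix that conjugates one operator system to the other. This adapts a result of \cite{CSW} to arbitrary states and arbitrary quantum isomorphisms.

In section 3, we list the quantum graphs on $M_3$ on which the quantum automorphism group acts ergodically. For the trace this is the list of \cite{HJKS}. For nontracial states we find three one-parameter families and one sporadic graph governed by the golden ratio (Theorem \ref{thm:nontracial}).

In section 4, we compute the quantum automorphism groups of all quantum graphs on $M_3$ (Theorems \ref{thm:Qreg}, \ref{thm:Qnontracial}, \ref{thm:Qnonerg}). The $23$ quantum groups of the tracial case include $S_4^+$, the Kac--Paljutkin quantum group, and nonclassical finite quantum groups of dimensions $24$ and $72$. We then determine all quantum isomorphic pairs (Theorem \ref{thm:qiso}). Unlike on $M_2$, quantum isomorphic graphs need not be isomorphic, and only five graphs are quantum isomorphic to classical graphs.

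In section 5, we let $n$ vary and characterize the quantum groups that occur by finite presentability (Theorem \ref{thm:frucht}). Thus every compact Lie group occurs, while some compact matrix quantum groups do not.

\section{Basics in quantum graphs on $M_n$}

For a matrix $v$ over a $*$-algebra we write $\bar v=(v_{ij}^*)$ and $\ad v(x)=v(x\otimes1)v^*$. A \emph{symmetry} is a self-adjoint unitary, and ONB stands for orthonormal basis. Compact quantum groups $G$ are identified when their Hopf $*$-algebras $\cO(G)$ are isomorphic. We refer to \cite{NT} for their general theory.

\subsection{Quantum graphs}

Let $\psi=\Tr(Q\,\cdot)$ be a faithful state on $M_n$, with $Q=\diag(Q_i)$. Put
\[
\delta^2=\Tr Q^{-1},\qquad \rho=\diag(\rho_i)=\delta^{-2}Q^{-1},\qquad \varphi=\Tr(\rho\,\cdot).
\]
The relation between the states $\psi$ and $\varphi$ is symmetric. In the tracial case both are denoted by $\tau$.

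\begin{dfn}[{\cite{BCE,Mat}}]
A \emph{quantum graph} on $(M_n,\psi)$ is a $*$-preserving self-adjoint operator $A$ on $L^2(M_n,\psi)$ with $m(A\otimes A)m^\dagger=\delta^2A$ and $m(A\otimes\id)m^\dagger=\delta^2\id$, where $m$ is the multiplication. Thus all our graphs are undirected and reflexive.
\end{dfn}

Unless stated otherwise, orthogonality in $M_n$ refers to $\langle x,y\rangle=\varphi(x^*y)$, and $p_E$ is the projection onto a subspace $E$. We say that $x$ has \emph{weight} $\lambda$ if $\rho x\rho^{-1}=\lambda x$. In that case $\|x^*\|^2=\lambda\|x\|^2$. A subspace is \emph{graded} if it is spanned by weight vectors.

\begin{prop}[{cf.\ \cite{MRV,Daw}}]
Quantum graphs on $(M_n,\psi)$ correspond bijectively to graded operator systems $\cS\subset M_n$ via
\[
A_\cS(x)=\sum_a\bar K_a\,x\,\bar K_a^*,\qquad (K_a)\text{ an ONB of }\cS.
\]
\end{prop}

\begin{proof}
Complex conjugation permutes the graded operator systems, so we may ignore the bars. Identify $|K\rangle\langle L|\in B(L^2(M_n,\varphi))$ with the map $x\mapsto KxL^*$. Since $m^\dagger e_{ij}=\sum_kQ_k^{-1}e_{ik}\otimes e_{kj}$, the operator product becomes $\delta^{-2}m(\cdot\otimes\cdot)m^\dagger$. Self-adjoint operators become $*$-preserving maps, and $|1\rangle\langle1|$ becomes $\id$. Hence the conditions other than $A=A^\dagger$ say that $A$ corresponds to $p_\cS$ for a subspace $\cS\ni1$.

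The adjoint $A^\dagger$ corresponds to $\sum_a|K_a^*\rangle\langle\rho K_a^*\rho^{-1}|$. If this equals $p_\cS$, then $\cS=\cS^*=\rho\cS^*\rho^{-1}$. The converse follows by taking an ONB of weight vectors.
\end{proof}

From now on $\cS$ itself is called a quantum graph. The bars in $A_\cS$ are a convention that simplifies Proposition \ref{prop:lift}. Put $\cS^\circ=\cS\ominus\C1$. The \emph{complement} of $\cS$ is $\cS^c=\C1\oplus\cS^\perp$. Both $\cS$ and $\cS^\perp$ are $*$-closed, so $p_\cS$ commutes with $*$. For a subspace $E$ with ONB $(K_a)$ put
\[
D_E=\sum_aK_aK_a^*.
\]
The graph $\cS$ is \emph{regular} if its degree matrix $D_\cS$ is scalar.

\subsection{Quantum isomorphisms}

\begin{dfn}[{\cite{MRV,BCE,Mat}}]
A \emph{quantum isomorphism} between quantum graphs $(B,\psi,A)$ and $(B',\psi',A')$ over a Hilbert space $H\neq0$ is a unital $*$-homomorphism $\alpha:B\to B'\otimes B(H)$ such that $\alpha A=(A'\otimes\id)\alpha$ and the matrix of $\alpha$ in ONB's for $\psi,\psi'$ is unitary. We write $\cong_q$ if there is one with $\dim H<\infty$, and $\cong$ if there is one with $\dim H=1$. The \emph{quantum automorphism group} $\Qut(\cS)$ is given by the universal $C^*$-algebra of coefficients of a quantum isomorphism from $\cS$ to itself.
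\end{dfn}

Passing to complements changes neither quantum isomorphisms nor $\Qut$. We say that $\ad v$ \emph{intertwines} operators $T,T'$ if $\ad v\circ T=(T'\otimes\id)\circ\ad v$.

\begin{dfn}
Let $\cS,\cS'$ be quantum graphs on $(M_n,\psi)$. A \emph{lift} from $\cS$ to $\cS'$ is a unitary $n\times n$ matrix $v$ over a unital $C^*$-algebra such that $\check v=\rho^{1/2}\bar v\rho^{-1/2}$ is unitary and $\ad v$ intertwines $p_\cS,p_{\cS'}$.
\end{dfn}

For tracial actions induced by a representation on $\C^n$, the next statement is due to Chirvasitu, So{\l}tan, Wasilewski \cite{CSW}. See also Daws \cite[Theorem 9.18]{Daw}.

\begin{prop}\label{prop:lift}
The quantum isomorphisms from $\cS$ to $\cS'$ are exactly the maps $\ad\check v$, where $v$ is a lift from $\cS$ to $\cS'$.
\end{prop}

\begin{proof}
A unital representation of $M_n$ on $\C^n\otimes H$ is a multiple of the standard one, so it is $\ad u$ for a unitary $u\in M_n(B(H))$. Put $v=Q^{1/2}\bar uQ^{-1/2}$, so that $u=\check v$. In the ONB $(Q_l^{-1/2}e_{kl})$ for $\psi$, the matrix of $\ad u$ is $(u_{ik}v_{jl})$. It is unitary if and only if $v$ is. Assume this.

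Let $A^{ij}_{kl}$ be the coefficient of $e_{ij}$ in $A_\cS e_{kl}$. The coefficient of $e_{lb}$ in $p_\cS e_{ra}$ is then $A^{rl}_{ab}\rho_a$. Since $\cS$ is graded, it vanishes unless $Q_r/Q_a=Q_l/Q_b$. Now $\ad u$ intertwines $A_\cS,A_{\cS'}$ if and only if
\[
\sum_{k,l}u_{ik}u_{jl}^*A^{kl}_{ab}=\sum_{k,l}A'^{ij}_{kl}u_{ka}u_{lb}^*\qquad\forall i,j,a,b.
\]
Multiply by $u_{ir}^*$ on the left and by $Q_b^{-1}u_{sb}$ on the right, and sum over $i,b$. This step is reversible because $u$ and $v$ are unitary, and it gives
\[
\sum_{l,b}Q_b^{-1}A^{rl}_{ab}u_{jl}^*u_{sb}=\sum_{i,k}Q_s^{-1}A'^{ij}_{ks}u_{ir}^*u_{ka}.
\]
Multiplying by $\delta^{-2}(Q_jQ_s/Q_rQ_a)^{1/2}$ and using the vanishing property, we obtain
\[
\sum_{l,b}v_{jl}v_{sb}^*A^{rl}_{ab}\rho_a=\sum_{i,k}A'^{ij}_{ks}\rho_kv_{ir}v_{ka}^*.
\]
This says that $\ad v$ intertwines $p_\cS,p_{\cS'}$.
\end{proof}

Let $v$ be a lift. By symmetry, $\ad v$ has a unitary matrix in an ONB for $\varphi$. Hence intertwining passes to adjoints, products and spectral projections. If $\ad v$ intertwines $p_E,p_{E'}$, then $\ad v(K_a)=\sum_bK'_b\otimes o_{ba}$ for ONB's of $E,E'$ and a unitary $o$. Therefore
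\begin{equation}\label{eq:deg}
\ad v(D_E)=D_{E'}\otimes1.
\end{equation}
For a unitary $z$, the matrix $vz=(v_{ij}z)$ is a lift with $\ad(vz)=\ad v$. If the coefficients of $\ad v$ commute, then evaluation at a character gives $\cS\cong\cS'$.

The universal lift $v$ from $\cS$ to itself is the fundamental representation of a compact quantum group. The words \emph{invariant} and \emph{fixed} refer to its action $\ad v$. The fixed elements form the commutant $\End(v)$. Since the matrices $\rho^{it}$ are lifts, invariant subspaces are graded and fixed elements commute with $\rho$. If $E,F$ are invariant, then so are $E^*$, $E^\perp$ and the span $EF$, and $D_E$ is fixed.

\begin{dfn}
The graph $\cS$ is \emph{ergodic} if $\End(v)=\C1$. As $\check v$ is the conjugate representation of $v$, this means that $\Qut(\cS)$ acts ergodically on $M_n$.
\end{dfn}

\begin{lem}\label{lem:recog}
Let $h$ be a representation of a compact quantum group $G$ which is a lift from $\cS$ to $\cS$. Suppose that every lift $v$ from $\cS$ to $\cS$ on a Hilbert space satisfies $\ad v=\ad\pi(h)$ for some $*$-representation $\pi$ of $\cO(G)$. Then $\cO(\Qut(\cS))$ is the Hopf $*$-subalgebra of $\cO(G)$ generated by the elements $h_{ik}^*h_{jl}$.
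\end{lem}

\begin{proof}
The action $\ad\check h$ gives a surjection from $\cO(\Qut(\cS))$ onto this subalgebra. If $\ad v=\ad\pi(h)$, then $v=\pi(h)z$ and $\check v=z^*\pi(\check h)$ for a unitary $z$. By Proposition \ref{prop:lift}, every $*$-representation of $\cO(\Qut(\cS))$ thus factors through the surjection, which is therefore injective.
\end{proof}

The quantum group given by this subalgebra is the projective version $PG$. It equals $G$ if $h$ generates $\cO(G)$ and contains the trivial representation.

\section{Quantum graphs on $M_3$}

Let $\cD\subset M_3$ be the diagonal algebra. We call $\cS$ \emph{split} if
\[
\cS=\Delta\oplus\cS_{12}\oplus\cS_{23}\oplus\cS_{31},\qquad \Delta\subset\cD,\quad \cS_{ij}\subset\spn\{e_{ij},e_{ji}\}.
\]
Equivalently, the diagonal sign matrices normalize $\cS$. A pair $ij$ with $\dim\cS_{ij}=1$ is a \emph{half edge}, and it requires $\rho_i=\rho_j$. Tracial split graphs were studied by Spitzer, Nechita \cite{SN}, who call half edges strange edges. For $\zeta\in\T$ and $\eta=\zeta^2$ put
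\begin{gather*}
X_1=e_{23}+e_{32},\qquad X_2=e_{31}+e_{13},\qquad X_3(\zeta)=\zeta e_{12}+\bar\zeta e_{21},\\
\cS(\Delta,\eta)=\Delta\oplus\spn\{X_1,X_2,X_3(\zeta)\}.
\end{gather*}
Diagonal unitaries can remove the phases of any two half edges. So a split graph with three half edges is diagonally conjugate to a unique $\cS(\Delta,\eta)$. Cyclic permutations of the indices preserve $\eta$, and transpositions replace it by $\bar\eta$.

\subsection{Tracial ergodic quantum graphs}

Let $U,V$ be the clock and shift matrices, with $UV=\omega VU$ and $\omega=e^{2\pi i/3}$. Put $\cP=\spn\{1,U,U^*,V,V^*\}$. The following list is due to Hayes, Jess, Kornell, Salinas Schmeis. We need it under the hypothesis of regularity, and we include an argument in the middle dimension for completeness.

\begin{thm}[{cf.\ \cite{HJKS}}]\label{thm:regular}
Up to isomorphism and complement, the regular quantum graphs on $(M_3,\tau)$ are $\C1$, $\cD$, $\cS(\C1,\eta)$ with $\eta\in\T$, and $\cP$. They are exactly the ergodic ones.
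\end{thm}

\begin{proof}
Each listed graph is normalized by an irreducible group of unitaries, so it is ergodic. Ergodic graphs are regular by \eqref{eq:deg}. Let $\cS$ be regular. We may assume $d=\dim\cS^\circ\le4$. It is proved in \cite[sections 3, 4]{HJKS} that $d\ne1$, that $d=2$ forces $\cS\cong\cD$, and that $d=3$ forces $\cS\cong\cS(\C1,\eta)$. It remains to prove uniqueness for $d=4$.

The matrices of rank at most one form a $5$-dimensional algebraic cone in $\C^9$, and $\dim\cS^c=5$. So $\cS^c$ contains $\xi\xi'^*$ for unit vectors $\xi,\xi'$ with $c=\xi^*\xi'\in[0,1]$. Suppose $c<1$, and take coordinates with $\xi,\xi'\perp e_3$. Let $L$ be the traceless part of the upper left $M_2$, and let $y=\diag(1,1,-2)/\sqrt2$. A traceless self-adjoint $Y$ satisfies
\[
|Ye_3|^2=\tfrac32\|Y\|^2+\tfrac12|\langle y,Y\rangle|^2-\tfrac32\|p_LY\|^2 .
\]
Sum this over a self-adjoint ONB of $\cS^\perp$. The left side sums to $4$ by regularity, so $\sum\|p_LY\|^2\le5/3$. But $\cS^\perp$ contains the orthogonal elements $i(\xi\xi'^*-\xi'\xi^*)$ and $\xi\xi'^*+\xi'\xi^*-2c/3$. After normalization they contribute $1+3/(3+c^2)>7/4$, a contradiction. Hence $c=1$, and we may assume $e_{33}\in\cS^c$.

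A self-adjoint ONB of $\cS^\circ$ now has the form $Y_a=\left(\begin{smallmatrix}m_a&\xi_a\\ \xi_a^*&0\end{smallmatrix}\right)$ with $m_a\in M_2$ traceless. Since $m_a^2$ is scalar, regularity gives $\sum\xi_a\xi_a^*=2$ and $\sum m_a\xi_a=0$. By Takagi factorization we may assume that $\sum\xi_a\xi_a^T$ is diagonal and nonnegative. The real-linear map $\xi\mapsto\frac23\sum\mathrm{Re}(\xi_a^*\xi)\xi_a$ then has eigenvectors $e_1,ie_1,e_2,ie_2$, with eigenvalues
\[
(c_1,c_2,c_3,c_4)=(\tfrac23+s',\tfrac23-s',\tfrac23+s,\tfrac23-s),\qquad s'\ge s\ge0.
\]
By singular value decomposition, we can choose the $Y_a$ so that $\xi_a$ is $\sqrt{3c_a/2}$ times the $a$-th eigenvector. Orthonormality gives $m_a=\sqrt{3(1-c_a)/2}\,n_a$, where the $n_a$ with $c_a<1$ are anticommuting symmetries. There are at most three of these, so $s'=1/3$. With $t_a=\sqrt{c_a(1-c_a)}$ we obtain
\[
it_2n_2e_1+(t_3n_3+it_4n_4)e_2=0.
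\]
Suppose $s<1/3$. Pair this equation with $n_2e_2$ and separate real and imaginary parts. This gives $e_2^*n_3e_2=e_2^*n_4e_2=0$. So $e_2$ is an eigenvector of $n_2=\pm in_3n_4$, and taking norms gives $t_2=|t_3\pm t_4|$. Then $(t_3^2+t_4^2-t_2^2)^2=4t_3^2t_4^2$, that is, $(\frac19-s^2)^2=(\frac49-s^2)(\frac19-s^2)$, which is false.

Thus $s=1/3$ and $n_2e_1+n_4e_2=0$. The matrix $J=n_4n_2$ satisfies $J^2=-1$ and $Je_1=-e_2$, so $J=e_{12}-e_{21}$. As $n_2$ anticommutes with $J$, it is a real reflection. The space $\cS^\circ$ is spanned by $X_1,X_2$ and the matrices with $(m,\xi)=(\sqrt2(r_1+r_2J)n_2,\,ir)$, $r\in\R^2$. Conjugation by the rotation $e^{-\theta J}$ replaces $n_2$ by $e^{-3\theta J}n_2$. So all choices of $n_2$ give isomorphic graphs.
\end{proof}

\subsection{Nontracial ergodic quantum graphs}

\begin{thm}\label{thm:nontracial}
Let $\psi$ be nontracial. Up to isomorphism and complement, the ergodic quantum graphs on $(M_3,\psi)$ other than $\C1$ are the following.
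\begin{description}
\item[1)] $\cF_1=\spn\{1,e_{11}\}$, if $\rho_1=1/2$.
\item[2)] $\cF_2=M_2\oplus\C$, if $Q_3=1/2$.
\item[3)] $\cF_3=\C1\oplus(\cF_2\ominus\cF_1)$, if $\rho=\frac12\diag(1,t,t^2)$ with $t=\frac{\sqrt5-1}2$.
\item[4)] $\cR_q=\spn\{1,\diag(1,1-q,-q),Z,Z^*\}$ with $Z=\sqrt q\,e_{12}+e_{23}$, if $\rho$ is proportional to $\diag(q,1,q^{-1})$ with $0<q<1$.
\end{description}
\end{thm}

Here we prove that the list is exhaustive. Ergodicity of its members is shown in Theorem \ref{thm:Qnontracial}.

\begin{lem}\label{lem:small}
Let $\psi$ be nontracial and $\cS$ ergodic. The invariant subspaces of $1^\perp$ have the following properties.
\begin{description}
\item[(1)] No two-dimensional one is $*$-closed.
\item[(2)] There is at most one invariant line. It is spanned by $1-2e$, where $e$ is the rank one spectral projection of $\rho$ for the eigenvalue $1/2$.
\item[(3)] If there is no invariant line, then every nonzero invariant subspace has dimension at least $3$.
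\end{description}
The same holds for $\ad\check v$, with $\psi,Q$ in place of $\varphi,\rho$.
\end{lem}

\begin{proof}
(1) Let $E$ be such a subspace, so that $D_E$ is scalar. Suppose first that $E=\spn\{Z,Z^*\}$ with $Z$ of weight $\ne1$. Then $ZZ^*+\mu Z^*Z$ is scalar for some $\mu>0$, so $Z$ has rank at least two. This forces $Z=ae_{12}+be_{23}$ with $ab\neq0$, after reordering the indices. Hence $|a|^2=|b|^2+\mu|a|^2=\mu|b|^2$. So $\mu=1+\mu^2$, which is impossible.

Otherwise $E$ lies in the commutant of $\rho$, which is $\cD$ or $M_2\oplus\C$. In the latter case take a self-adjoint ONB $X,Y$ of $E$ with $Y_{33}=0$. Then $Y$ is traceless in $M_2$, so $Y^2$ and $X^2=2-Y^2$ are scalar on $\C^2$. Also $X_{33}\neq0$, so the $M_2$-part of $X$ has nonzero trace, and it must be scalar. After diagonalizing $Y$, we have $E=\cD\ominus\C1$ in both cases. But then $D_E=\rho^{-1}-1$ is not scalar.

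(2) By (1), an invariant line is $*$-closed. So it is spanned by a self-adjoint $y$ that commutes with $\rho$ and satisfies $y^2=1$, $\varphi(y)=0$. This gives the stated form.

(3) Let $E$ be an invariant plane. If $EE^*=\C1$, then the members of an ONB of $E$ would be proportional to one unitary. So $F=EE^*\ominus\C1$ is nonzero. It is $*$-closed of dimension at most $3$, hence irreducible of dimension $3$ by (1). The space $E+E^*$ has dimension $4$ by (1), and it is orthogonal to $F$. This leaves an invariant line in $1^\perp$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nontracial}]
Let $\cS\ne\C1,M_3$ be ergodic. Note that $\cF_2$ is regular only if $Q_3=1/2$.

\noindent\textbf{[1]} Suppose that $1^\perp$ contains an invariant line $\C y$. We may assume $y=1-2e$ with $e=e_{11}$ and $\rho_1=1/2$. Since the line is unique, $\cS^\circ$ is $E$ or $\C y\oplus E$, where $E\subset\cF_1^\perp$ is invariant and $*$-closed. Up to complement $\dim E\le3$. If $E=0$, then $\cS=\cF_1$.

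Otherwise $\dim E=3$ by Lemma \ref{lem:small}. The $7$-dimensional space $\cF_1^\perp$ contains no invariant line, so $E$ is its only $3$-dimensional invariant subspace. Hence $yE=E=Ey$. With $f=1-e$ this gives $E=eEf\oplus fEe\oplus fEf$. As $D_E$ is scalar, $eEf\ne0$. So we may assume $eEf=\C e_{12}$ and $fEf=\C x$, with $x$ a self-adjoint unit vector. Then $D_E=e_{11}/\rho_2+2e_{22}+x^2$, and thus $x^2=\diag(0,\rho_2^{-1}-2,\rho_2^{-1})$. So $x$ is diagonal and $E=\cF_2\ominus\cF_1$. The condition $\varphi(x^2)=1$ reads $\rho_3=2\rho_2^2$, which gives the state in 3). Hence $\cS$ is $\cF_2$ or $\cF_3$.

\noindent\textbf{[2]} Suppose that [1] does not apply, but $\ad\check v$ has an invariant line in $\ker\psi$. We may assume that $Q_3=1/2$ and that the line is spanned by $y=\diag(1,1,-1)$. By Proposition \ref{prop:lift} with $\psi$ and $\varphi$ exchanged, $\ad v$ commutes with $x\mapsto x+yxy$. So $\cF_2^\circ$ and $\cF_2^\perp$ are invariant. They are irreducible by Lemma \ref{lem:small}, and inequivalent because only the first contains the weight $1$. Thus $\cS$ is $\cF_2$ or $\cF_2^c$.

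\noindent\textbf{[3]} Suppose that neither action has such a line. By Lemma \ref{lem:small}, $\cS^\circ$ and $\cS^\perp$ are irreducible of dimension at least $3$, and
\begin{equation}\label{eq:two}
A_\cS\text{ has at most two eigenvalues on }\ker\psi.
\end{equation}
The algebra generated by $\cS$ is invariant, so it is $\cS$ or $M_3$. In the first case $\cS\cong\cF_2$ by dimension. So we may assume that both $\cS$ and $\cS^c$ generate $M_3$. A graph on three vertices and its complement are never both connected. Hence
\begin{equation}\label{eq:nomono}
\cS\text{ is not spanned by diagonal matrices and matrix units.}
\end{equation}
As $\cS$ is graded, the eigenvalues of $\rho$ form a geometric progression, or two of them coincide.

\noindent\textbf{[3a]} Let $\rho=\diag(q,1,q^{-1})/c$, where $0<q<1$ and $c=q+1+q^{-1}$. Up to complement $e_{13}\perp\cS$. By \eqref{eq:nomono}, after a diagonal conjugation the off-diagonal part $E$ of $\cS$ has the ONB
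\[
K=\sqrt c\,(be_{12}+a\sqrt q\,e_{23}),\qquad q^{-1/2}K^*,
\]
with $a,b\in\R\setminus\{0\}$ and $a^2+b^2=1$. We have $D_E=c\diag(b^2,qa^2+q^{-1}b^2,a^2)$.

If $\cD\subset\cS$, regularity reads $q^{-1}+b^2=1+qa^2+q^{-1}b^2=q+a^2$. The outer equation gives $b^2-a^2=q-q^{-1}$. The other then gives $(b^2-a^2)^2=1$, contradicting $ab\ne0$.

So $\cS^\circ=\C x\oplus E$ for a real diagonal unit vector $x$. The scalar $x^2+D_E$ equals $\varphi(x^2+D_E)=c$. We are free to change the signs of $a$ and $b$, and therefore
\[
x=\sqrt c\diag(a,y,b),\qquad y^2=1-qa^2-q^{-1}b^2,\qquad qa+y+q^{-1}b=0.
\]
The operator $(A_\cS-\id)/c$ acts on $e_{13}$ by $ab$, and on $\spn\{e_{12},e_{23}\}$ by
\[
\begin{pmatrix}ay&abq^{1/2}\\ abq^{-1/2}&by\end{pmatrix}.
\]
This matrix has distinct eigenvalues, so $ab$ is one of them by \eqref{eq:two}. This means $y(y-a-b)=0$. If $y=0$, then $b=-q^2a$ and $y^2=a^2(1-q)(1-q^3)\ne0$, which is absurd. So $y=a+b$ and $b=-qa$. Thus $\cS\cong\cR_q$.

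\noindent\textbf{[3b]} Let $\rho_1=\rho_2=r\rho_3$ with $r\ne1$. Since $\cS$ and $\cS^c$ generate $M_3$, the space $\cS\cap\spn\{e_{13},e_{23}\}$ is a line. Up to complement and conjugation, it is $\C e_{13}$, and $E=\cS^\circ\cap(M_2\oplus\C)$ has dimension $1$ or $2$. Choose a self-adjoint ONB $x$ or $x,Y$ of $E$, with $Y_{33}=0$. Then $Y^2=(e_{11}+e_{22})/2\rho_1$.

Since $D_E+e_{11}/\rho_3+e_{33}/\rho_1$ is scalar, $x^2$ is diagonal with distinct first two entries. So $x=\diag(x_1,x_2,x_3)$ with $x_1\ne x_2$, and $\dim E=2$ by \eqref{eq:nomono}. As $Y\perp x$, we may assume $Y=(e_{12}+e_{21})/\sqrt{2\rho_1}$. Applying $\varphi$ shows that the scalar is $2+r+r^{-1}$, so
\[
x_1^2=\tfrac1{2r}-r,\qquad x_2^2=1+r+\tfrac1{2r},\qquad x_3^2=r.
\]
In particular $r<1$. The operator $A_\cS-\id$ has eigenvalues $x_1x_3,x_2x_3$ on $e_{13},e_{23}$, and $x_1x_2\pm1/2\rho_1$ on $e_{12}\pm e_{21}$. By \eqref{eq:two}, $x_3^2(x_1-x_2)^2=\rho_1^{-2}>4$. But the left side is at most $2r(x_1^2+x_2^2)=2r+2<4$. So this case does not occur.
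\end{proof}

\section{Quantum automorphism groups of quantum graphs on $M_3$}

\subsection{Quantum automorphism groups of tracial ergodic graphs}

Let $\tilde H_n^+$ be the quantum subgroup of $U_n^+$ whose adjoint action preserves the diagonal algebra. Its relations are $ab^*=0$ for distinct entries $a,b$ of a row or column. It is the free complexification of the hyperoctahedral quantum group $H_n^+$, see Banica \cite{Ban08}.

\begin{thm}\label{thm:Qreg}
The graphs of Theorem \ref{thm:regular} have the following quantum automorphism groups.
\[
\begin{array}{c|l}
\cS&\Qut(\cS)\\ \hline
\C1&PU_3^+\\
\cD&P\tilde H_3^+\\
\cS(\C1,-1)&SO(3)\\
\cS(\C1,1)&S_4^+\\
\cS(\C1,\pm i)&G_{24},\text{ with }C(G_{24})\cong\C^{12}\oplus M_2\oplus M_2\oplus M_2\\
\cS(\C1,\eta),\ \eta^4\ne1&\text{the alternating group }A_4\\
\cP&G_{72},\text{ nonclassical, monoidally equivalent to }S_3\wr\Z_2
\end{array}
\]
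The index of $G_{24}$ and $G_{72}$ is the dimension of the function algebra.
\end{thm}

We use the following instance of cocycle twisting (cf.\ \cite{MRV2,Gro}). It is verified by evaluating on matrix units.

\begin{lem}\label{lem:twist}
Let $s_1,s_2,s_3$ be symmetries with $s_1s_2s_3=\lambda\in\T$. Then $v=\diag(s_2,s_1,1)$ is a lift from $\cS(\Delta,\eta)$ to $\cS(\Delta,\bar\lambda^2\eta)$, and $\ad v$ sends $X_1,X_2,X_3(\zeta)$ to $X_1\otimes s_1$, $X_2\otimes s_2$, $X_3(\bar\lambda\zeta)\otimes s_3$. In particular, the Pauli matrices give $\cS(\Delta,\eta)\cong_q\cS(\Delta,-\eta)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:Qreg}]
The first two rows follow from Lemma \ref{lem:recog}.

The graph $\cP$ is quantum isomorphic to the $3\times3$ rook's graph (\cite{Gro}; the map is recalled in Corollary \ref{cor:classical}). This is the Paley graph on nine vertices, whose quantum automorphism group is $S_3\wr\Z_2$ \cite[Proposition 4.18]{Sch}. By \cite[Theorem 4.7]{BCE}, $\Qut(\cP)$ is monoidally equivalent to this group, so it has dimension $72$. Take unitaries $a,b$ of order three with $ab=\omega^2ba$. The operator $A_\cP$ has eigenvalue $1+2\cos\frac{2\pi j}3+2\cos\frac{2\pi k}3$ on $U^jV^k$. Hence $U\mapsto U^*\otimes a$, $V\mapsto V\otimes b$ is a quantum automorphism with noncommuting coefficients.

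Now let $\cS=\cS(\C1,\eta)$. For traceless $x,Y\in M_3$, the polarized Cayley--Hamilton identity is
\[
Y^2x+YxY+xY^2=\tfrac12\Tr(Y^2)x+\Tr(Yx)Y+\Tr(Y^2x)1 .
\]
For any regular tracial graph with $\dim\cS^\circ=d$, summing over a self-adjoint ONB of $\bar\cS^\circ$ gives
\begin{equation}\label{eq:CH}
A_\cS=(1-\tfrac d2)\id+3p_{\bar\cS}\qquad\text{on }1^\perp.
\end{equation}
As $\bar\cS\cong\cS$, the quantum group $\Qut(\cS)$ is universal for quantum automorphisms $\beta$ of $(M_3,\tau)$ that commute with $p_\cS$. For later use, we let $\beta$ intertwine $p_\cS$ and $p_{\cS'}$, where $\cS'=\cS(\C1,\eta')$.

Write $X_3=X_3(\zeta)$ and $\beta(X_a)=\sum_bX_b'\otimes o_{ba}$. The matrix $o$ is unitary with self-adjoint entries, and it determines $\beta$. The number $T_{abc}=\Tr(X_aX_bX_c)$ is $\zeta$ on even permutations, $\bar\zeta$ on odd ones, and $0$ otherwise. Since $\beta$ preserves the trace,
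\begin{equation}\label{eq:det}
\sum_{a,b,c}T'_{abc}\,o_{a1}o_{b2}o_{c3}=\zeta.
\end{equation}
The map $\mu(e_a\otimes e_b)=\sum_cT_{abc}e_c$ is proportional to multiplication followed by $p_{\cS^\circ}$. So $o\otimes o$ intertwines $\mu^\dagger\mu-1$ with its primed version. This operator sends $e_a\otimes e_b$ to $f_{ab}\,e_b\otimes e_a$, where $f_{aa}=-1$, $f_{a,a+1}=\eta$ and $f_{a+1,a}=\bar\eta$, with indices modulo $3$. Therefore
\begin{equation}\label{eq:comm}
f_{ab}\,o_{db}o_{ca}=f'_{cd}\,o_{ca}o_{db}\qquad\forall a,b,c,d.
\end{equation}
If self-adjoint operators satisfy $xy=\lambda yx\ne0$, then $\lambda=\pm1$ \cite{BBP}. Hence
\begin{equation}\label{eq:sq}
o_{ca}o_{db}\neq0\implies f_{ab}^2=f_{cd}'^{\,2}.
\end{equation}
Every row and column of $o\otimes o$ is nonzero. So $\eta^2\in\{1,\eta'^{\pm2}\}$ and $\eta'^2\in\{1,\eta^{\pm2}\}$, and thus
\begin{equation}\label{eq:eta}
\eta'\in\{\pm\eta,\pm\bar\eta\}.
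\end{equation}
From now on $\zeta'=\zeta$.

If $\eta=-1$, then \eqref{eq:comm} and \eqref{eq:det} say that the entries of $o$ commute and $\det o=1$. All of $SO(3)$ occurs, since $\cS^\circ$ is conjugate to the space of antisymmetric matrices.

If $\eta=1$, take $\zeta=1$. Distinct entries in a row or column of $o$ anticommute, all other pairs commute, and the permanent of $o$ is $1$. By Banica, Bichon \cite{BB}, these relations on an orthogonal matrix present $C(S_4^+)$. Conversely, they imply $\sum T_{abc}o_{ia}o_{jb}o_{kc}=T_{ijk}$. By orthogonality this is $\ad o(X_c)=\sum_kX_k\otimes o_{kc}$, so $o$ comes from $\beta=\ad o$.

If $\eta^2\ne1$, then \eqref{eq:sq} shows that distinct entries in a row or column have product zero. All entries commute up to sign, so the $o_{ba}^2$ are central projections. In an irreducible representation we thus have $\beta(X_a)=X_{\sigma(a)}\otimes s_a$, for a permutation $\sigma$ and symmetries $s_a$. For even $\sigma$, \eqref{eq:det} reads $s_1s_2s_3=1$, and this gives four characters. The resulting twelve characters form the group $A_4$ generated by sign changes and a cyclic permutation.

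For odd $\sigma$, \eqref{eq:det} reads $s_1s_2s_3=\eta$. Then $s_1s_2=\eta^2s_2s_1$, which forces $\eta=\pm i$. In that case there is one irreducible solution, given by Pauli matrices. It occurs for $\sigma=(12)$ by Lemma \ref{lem:twist} followed by the transposition $(12)$. It occurs for the other odd $\sigma$ by composing with $A_4$.
\end{proof}

\subsection{Quantum automorphism groups of nontracial ergodic graphs}

For a chain of subalgebras, $\Qut(B_1\subset\dots\subset M_3,\psi)$ denotes the quantum subgroup of $\Qut(M_3,\psi)$ that preserves each of them. Put $B=\spn\{1,e_{33}\}$ and $B'=\C\oplus M_2$. As in \cite{Mat,Sol}, $SO_{\sqrt q}(3)$ is the quantum automorphism group of $M_2$ equipped with the state whose density is proportional to $\diag(1,q)$.

\begin{thm}\label{thm:Qnontracial}
The graphs of Theorem \ref{thm:nontracial} are ergodic. We have $\Qut(\C1)=\Qut(M_3,\psi)$ and
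\begin{align*}
\Qut(\cF_1)&=\Qut(B'\subset M_3,\psi),&\Qut(\cF_2)&=\Qut(B\subset M_3,\psi),\\
\Qut(\cF_3)&=\Qut(B\subset B'\subset M_3,\psi),&\Qut(\cR_q)&\cong SO_{\sqrt q}(3).
\end{align*}
For $\cF_1,\cF_2,\cF_3$ the intertwiners are spanned by Fuss--Catalan diagrams, with indices $(\delta^2/2,2)$, $(2,\delta^2/2)$ and $(2,t^{-2},2)$ respectively.
\end{thm}

\begin{proof}
The operators $A_{\cF_1}$ and $A_{\cF_2}$ are multiples of the $\psi$-preserving conditional expectations onto $B'$ and $B$. The space $\cF_3$ generates the algebra $\cF_2$, so it is invariant exactly when both $\cF_1$ and $\cF_2$ are. This proves the three equalities.

For the intertwiners we follow Bisch, Jones \cite{BJ} and Banica \cite{Ban02}. Write the chain as $\C=B_0\subset\dots\subset B_k=M_3$, where $k=1$ for the graph $\C1$. Each expectation $B_i\to B_{i-1}$ has scalar Watatani index. This is automatic at the top, as $M_3$ is a factor. For the other inclusions, the values of the index on the two central summands are
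\begin{align*}
\C\subset B'&:\quad Q_1^{-1}=Q_2^{-1}+Q_3^{-1}=\delta^2/2,\\
\C\subset B&:\quad (Q_1+Q_2)^{-1}=Q_3^{-1}=2,\\
B\subset B'&:\quad (2Q_1)^{-1}=(2Q_2)^{-1}+(2Q_3)^{-1}=t^{-2},
\end{align*}
where $Q=\frac12\diag(t^2,t,1)$ in the last line.

Draw the $B_{i-1}$-$B_i$ bimodule $B_i$ as a string of colour $i$. The inclusion, expectation, multiplication and quasi-basis give cups and caps that satisfy the snake equations, and closed loops are scalars. The space $M_3$ is the word $1\cdots k\,k\cdots1$. The maps $m,m^\dagger,1,\psi$ and the expectations are multiples of $k$-coloured Fuss--Catalan diagrams. By Tannaka--Krein duality they generate all intertwiners. There is only one diagram from the empty word to $1\cdots k\,k\cdots 1$, so the action is ergodic.

Next let $h$ be the spin $1$ representation of $G=SO_{\sqrt q}(3)$ on $M_2\ominus\C1$. In a weight basis, $\check h$ is unitary for $\rho$ proportional to $\diag(q,1,q^{-1})$. The action $\ad h$ has spins $0,1,2$, each once. The sum $\cS$ of the first two is a graded operator system, and $h$ is a lift for it. So $\cS$ is ergodic of dimension $4$, with no invariant line in $1^\perp$. By the part of Theorem \ref{thm:nontracial} already proved, $\cS\cong\cR_q$.

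Let $v$ be any lift from $\cS$ to itself, and let $o$ be the restriction of $\ad v$ to $\cS^\circ$. It intertwines the components $\cS^\circ\otimes\cS^\circ\to\C1$ and $\cS^\circ\otimes\cS^\circ\to\cS^\circ$ of the multiplication. Both are nonzero, the second because
\[
\langle Z,\diag(1,1-q,-q)Z\rangle=q\rho_2+(1-q)\rho_3>0.
\]
Identify $\cS^\circ$ with $M_2\ominus\C1$ as a $G$-module. By multiplicity one, the two maps are proportional to the components of the multiplication of $M_2$. So $1\oplus o$ is unitary, unital and multiplicative on $M_2$. These are the defining relations of $G$ (cf.\ \cite[section 4]{Ban02}). Hence $\ad v=\ad\pi(h)$ on $\cS$ for some $\pi$. As $\cS$ generates $M_3$, Lemma \ref{lem:recog} gives $\Qut(\cS)=PG=G$.
\end{proof}

\subsection{Quantum automorphism groups of nonergodic graphs}

Here $\psi$ is arbitrary. We use the orthogonal decomposition
\begin{equation}\label{eq:dec}
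M_3=B\oplus L\oplus W\oplus W^*,
\end{equation}
where $B=\spn\{1,e_{33}\}$, $L=(M_2\oplus0)\cap\ker\varphi$ and $W=\spn\{e_{13},e_{23}\}$. If $\psi=\tau$, put $O_\rho=\spn\{X_1,X_2\}$. If $\rho_1\rho_2=\rho_3^2$ and $\rho_1>\rho_2$, put $O_\rho=\spn\{Z,Z^*\}$ with $Z=\rho_3^{-1/2}e_{13}+\rho_2^{-1/2}e_{32}$. A \emph{block graph} is a quantum graph
\[
\cS=\Delta\oplus N\oplus O,\qquad\Delta\in\{\C1,B\},\quad N\subset L,\quad O\in\{0,O_\rho,W\oplus W^*\}.
\]
We write $U_F^+$ for the universal quantum group with $w$ and $F\bar wF^{-1}$ unitary.

\begin{thm}\label{thm:Qnonerg}
Let $\cS$ be a nonergodic quantum graph on $(M_3,\psi)$.
\begin{description}
\item[(1)] If $\cS$ is isomorphic to one of the following block graphs, then $\Qut(\cS)$ is as shown. Here $F=\diag(\rho_1,\rho_2)^{1/2}$ and $q=(\rho_2/\rho_1)^{1/2}$.
\[
\begin{array}{l|l|l}
N&O&\Qut(\cS)\\ \hline
0\text{ or }L&0\text{ or }W\oplus W^*&U_F^+\\
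0\text{ or }L&O_\rho&SU_{-q}(2)\\
\dim N\in\{1,2\},\ \rho_1=\rho_2&0\text{ or }W\oplus W^*&\tilde H_2^+\\
\C X_3(\zeta)\text{ or }L\ominus\C X_3(\zeta),\ \zeta^2=1&O_\rho&H_2^+\\
\C X_3(\zeta)\text{ or }L\ominus\C X_3(\zeta),\ \zeta^2=-1&O_\rho&O(2)\\
\C X_3(\zeta)\text{ or }L\ominus\C X_3(\zeta),\ \zeta^2=\pm i&O_\rho&\text{Kac--Paljutkin}
\end{array}
\]
\item[(2)] Otherwise, if $\cS$ is isomorphic to a split graph with $0,1,2$ or $3$ half edges, then $\Qut(\cS)$ is the dual of $\Z*\Z$, $\Z_2*\Z$, $\Z_2*\Z_2$ or $\Z_2\times\Z_2$ respectively.
\item[(3)] In all remaining cases $\Qut(\cS)$ is the classical automorphism group, and it is one of $1,\Z_2,\Z_3,\Z_4,\T,S_3$.
\end{description}
\end{thm}

We begin with two lemmas on lifts $v=\diag(w,1)$ from $\cS$ to $\cS'$. Call $w$ \emph{irreducible} if no nonscalar self-adjoint $C\in M_2$ satisfies $\ad w(C)\in M_2\otimes1$. For a representation of a quantum group, applying the counit shows that this is the usual notion.

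\begin{lem}\label{lem:block}
If $w$ is irreducible, then one of the following holds.
\begin{description}
\item[(a)] The block $T:L\to W$ of $p_\cS$ is surjective, $\rho_1=\rho_2$, and the entries of $w$ generate a commutative $C^*$-algebra.
\item[(b)] After changes of basis in $\C^2$, both $\cS$ and $\cS'$ are block graphs, with the same $\Delta$, $\dim N$ and $\dim O$. If $\rho_1\ne\rho_2$, then $N\in\{0,L\}$.
\end{description}
\end{lem}

\begin{proof}
The map $\ad v$ preserves \eqref{eq:dec}, so it intertwines each block of $p=p_\cS$ with the same block of $p_{\cS'}$. It acts trivially on $B$, by $w$ on $W$, and by a unitary $\ell$ on $L$.

Let $\xi e_3^*\in W$ and $C\in L$ be components of the self-adjoint element $p(e_{33})$. Then $\ad w$ sends $\xi\xi^*$ and $C$ into $M_2\otimes1$, so both vanish. Hence $p(B)\subset B$. By irreducibility again, the block $W\to W$ is a scalar $r$, and $TT^\dagger$ is scalar.

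Suppose $\rho_1\neq\rho_2$. The operator $T^\dagger T$ and the block $L\to L$ are self-adjoint and preserve weights. If one of them is nonscalar, it has a one-dimensional eigenspace $\C K$, where $K$ is $e_{12}$, $e_{21}$ or $\diag(\rho_2,-\rho_1,0)$. Then $KK^*$ is nonscalar in $M_2$, and \eqref{eq:deg} contradicts irreducibility. So both are scalar, and $T=0$ because $\dim L>\dim W$.

If $T\ne0$, it follows that $\rho_1=\rho_2$, that $T$ is surjective, and that $w=T'\ell T^\dagger(TT^\dagger)^{-1}$. Now $\ad w$ is a quantum automorphism of $(M_2,\tau)$, and $\Qut(M_2,\tau)=SO(3)$ \cite{Sol}. So the entries of $\ell$ generate a commutative $C^*$-algebra, and (a) holds.

Let $T=0$. Since $p$ commutes with $*$, it preserves $L$, and it acts on $W\oplus W^*$ as $\left(\begin{smallmatrix}r&E\\E^\dagger&r\end{smallmatrix}\right)$. This is a projection, so either $r\in\{0,1\}$ and $E=0$, or $r=1/2$ and $2E$ is unitary. In the latter case $W$ and $W^*$ have the same weights, whence $\rho_1\rho_2=\rho_3^2$. If $\rho_1\ne\rho_2$, then reordering and a diagonal conjugation give $O=O_\rho$. If $\psi=\tau$, then $r=1/2$ says that the $W$-components of a self-adjoint ONB of $O$ are orthogonal and of equal length. Taking them as a basis of $\C^2$ gives $O=O_\rho$. The same applies to $\cS'$.
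\end{proof}

For $\psi=\tau$, real rotations of $\C^2$ preserve $O_\rho$, and they carry any $*$-closed line in $L$ to some $\C X_3(\zeta)$.

\begin{lem}\label{lem:KP}
Let $\psi=\tau$. Suppose that $\ad v$ preserves $O_\rho$ and sends $X_3(\zeta)$ to $X_3(\zeta')\otimes g$. Then $g$ is a symmetry and
\[
w=\begin{pmatrix}a&b\\ \bar\zeta'\bar\zeta\,gb&\bar\zeta'\zeta\,ga\end{pmatrix},\qquad
a=a^*,\quad b=b^*,\quad ag=\eta\bar\eta'\,ga,\quad bg=\bar\eta\bar\eta'\,gb.
\]
In particular $\eta'\in\{\pm\eta,\pm\bar\eta\}$.
\end{lem}

\begin{proof}
Preservation of $O_\rho$ means that the entries of $w$ are self-adjoint. The second condition makes $g$ a symmetry and reads $X_3(\zeta')wX_3(\zeta)=gw$ in $M_2$. This determines the second row of $w$, and self-adjointness of that row gives the commutation relations. Since $g^2=1$, we get $\eta'=\pm\eta$ if $a\ne0$, and $\eta'=\pm\bar\eta$ if $b\ne0$.
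\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Qnonerg}]
For the universal lift $v$, the algebra $\End(v)\ne\C1$ commutes with $\rho$. After a change of basis, either $\End(v)=B$ or $\End(v)\supset\cD$. In both cases, every lift becomes $\diag(w,1)$ after right multiplication by a unitary. By Lemma \ref{lem:recog}, $\Qut(\cS)$ is the universal quantum group generated by such a $w$.

\noindent\textbf{[1]} Let $\End(v)=B$. Then the universal $w$ is irreducible, and Lemma \ref{lem:block} applies.

In case (a), $\Qut(\cS)$ is an irreducible subgroup of $U(2)$, and $L\cong W\oplus\chi$ for a character $\chi$. The representation $L$ is real with determinant one, so the group lies in a conjugate of $O(2)$ and $\chi=\det$. Comparing traces, a rotation of trace $x$ in the group satisfies $x^2-1=x+1$. So it has order $1$ or $3$, and the group is $S_3$.

In case (b), the summand $\Delta$ imposes no relation on $w$. Neither do $N\in\{0,L\}$ and $O\in\{0,W\oplus W^*\}$. This gives $U_F^+$. For $\psi=\tau$, invariance of $O_\rho$ means $w=\bar w$, which defines $O_2^+\cong SU_{-1}(2)$. For $\rho_1>\rho_2$ it means $w_{22}=w_{11}^*$ and $w_{12}=qw_{21}^*$, which defines $SU_{-q}(2)$. In the third row we rotate the line $N$ or $L\ominus N$ to $\C(e_{11}-e_{22})$ and obtain $\tilde H_2^+$.

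The remaining block graphs are covered by Lemma \ref{lem:KP} with $\zeta'=\zeta$. If $\eta^4\ne1$, then $b=0$, contrary to irreducibility. If $\eta^4=1$, writing out the unitarity of $w$ gives the complete set of relations
\[
ag=ga,\qquad bg=\eta^2gb,\qquad a^2+b^2=1,\qquad ab=-\eta\,ba=-\bar\eta\,ba.
\]
For $\eta=-1$ this is $C(O(2))$. For $\eta=1$, a real rotation carries $X_3(1)$ to $e_{11}-e_{22}$, so we obtain $O_2^+\cap\tilde H_2^+=H_2^+$. For $\eta=\pm i$ we have $ab=0$, so $a^2$ and $b^2$ are complementary central projections. Under $a^2$ the algebra is generated by two commuting symmetries, and under $b^2$ by two anticommuting ones. So it is $\C^4\oplus M_2$. The entries of $w$ are linearly independent, so it is not cocommutative. The Kac--Paljutkin algebra is the only noncommutative, noncocommutative semisimple Hopf algebra of dimension $8$ \cite{Mas}.

Conversely, let $\cS$ be a nonergodic graph of the table. The listed quantum group provides a lift $\diag(w,1)$ with $w$ irreducible. So $\End(v)\subset B$, hence $\End(v)=B$, and the computation above applies. This proves (1).

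\noindent\textbf{[2]} Let $\End(v)\supset\cD$. Then the lifts are $\diag(z_1,z_2,z_3)$, and they send $e_{ij}$ to $e_{ij}\otimes g_{ij}$ with $g_{ij}=z_iz_j^*$. So $\Qut(\cS)$ is dual to the quotient $\Gamma$ of the free group $\langle g_{12},g_{23}\rangle$ by the relations
\[
g_{ij}=g_{kl}\qquad\text{whenever }\langle e_{ij},p_\cS e_{kl}\rangle\ne0.
\]
If $\cS$ is split in this basis, the relations are $g_{ij}^2=1$ for the half edges. This gives the groups in (2).

Otherwise, after relabelling, one relation is equivalent to $g_{12}=1$ or to $g_{12}=g_{23}$. This relation alone defines $\Z=\langle g\rangle$, with every $g_{ij}$ equal to some $g^k$, $|k|\le2$. The other relations have the form $g^k=1$ with $|k|\le4$. So $\Gamma$ is $\Z$ or cyclic of order at most $4$. Together with [1], this proves (3).

Finally, let $\cS$ be as in (2), written in a basis in which it is split. The sign matrices are lifts, so $\End(v)\subset\cD$ and $\Qut(\cS)\supset\Z_2\times\Z_2$. The latter excludes $S_3$. By [1] we get $\End(v)=\cD$, and (2) follows.
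\end{proof}

\begin{cor}
Exactly $23$ compact quantum groups are quantum automorphism groups of quantum graphs on $(M_3,\tau)$. They are the seven of Theorem \ref{thm:Qreg}; the quantum groups $U_2^+$, $O_2^+$, $\tilde H_2^+$, $H_2^+$, $O(2)$ and Kac--Paljutkin; and the ten in parts (2) and (3) of Theorem \ref{thm:Qnonerg}.
\end{cor}

\begin{proof}
They are distinguished by their groups of characters, their dimensions and commutativity. It remains to realize the last sixteen. The two choices of $\Delta$ in a block graph give degree matrices with nonscalar difference, so each row of the table occurs for a nonregular graph. A split graph with $\Delta=\spn\{1,x\}$ and generic $x$ has a degree matrix with simple spectrum, which gives (2). The trivial group occurs by \cite{CSW}.

Let $\cS_c=\spn\{1,Z,Z^*\}$ with $Z=e_{12}+2e_{23}+ce_{31}$. Then $ZZ^*+Z^*Z=\diag(1+c^2,5,4+c^2)$. The graphs
\[
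\cS_0,\qquad \cS_3,\qquad \cS_0+\C X_2,\qquad \cS_0+\C(X_2+e_{11}-e_{33})
\]
have diagonal degree matrices with simple spectrum, and step [2] gives $\T,\Z_3,\Z_4,\Z_2$. The graph $\cS_1$ is not regular, and it is normalized by $U$ and the transposition $(23)$. After exchanging the indices $1$ and $3$, it falls under Lemma \ref{lem:block}(a). So it gives $S_3$.
\end{proof}

\subsection{Quantum isomorphisms between quantum graphs on $M_3$ and $\C^9$}

\begin{thm}\label{thm:qiso}
Let $\cS,\cS'$ be quantum graphs on $(M_3,\psi)$ and $(M_3,\psi')$. Then $\cS\cong_q\cS'$ if and only if they are isomorphic, or both are tracial and
\[
\cS\cong\cS(\Delta,\eta),\qquad\cS'\cong\cS(\Delta,-\eta)
\]
for some $\Delta$ and $\eta$. These two graphs are isomorphic if and only if $\eta=\pm i$ and $\Delta$ is invariant under a transposition.
\end{thm}

\begin{proof}
The condition is sufficient by Lemma \ref{lem:twist}. Let $\cS\cong_q\cS'$. As in the proof of Proposition \ref{prop:lift}, the quantum isomorphism is $\ad u$, with $u$ and $Q'^{1/2}\bar uQ^{-1/2}$ unitary. Let $P_{ik}$ be the normalized trace of $u_{ik}^*u_{ik}$. Both $(P_{ik})$ and $(P_{ik}Q_i'/Q_k)$ are doubly stochastic, so
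\[
\sum_{i,k}P_{ik}(Q_i'/Q_k-1)(\log Q_i'-\log Q_k)=0.
\]
All terms are nonnegative, whence $Q'u=uQ$. So we may assume that $\psi=\psi'$ and that there is a lift $v$ commuting with $\rho$.

Suppose that $\cS$ is tracial and regular. By \eqref{eq:deg}, $\cS'$ is regular of the same degree. The claim then follows from Theorem \ref{thm:regular} and \eqref{eq:eta}, since $\cS(\C1,\eta)^c\cong\cS(\cD,-\eta)$.

In all other cases we may assume that $v$ commutes with a nonscalar diagonal matrix. This matrix is $\rho$ in the nontracial case, and $D_\cS=D_{\cS'}$ in the tracial case by \eqref{eq:deg}. It has a simple eigenvalue, so we may take $v=\diag(w,1)$.

Suppose that $w$ is irreducible, so that $\rho_1=\rho_2$. In case (a) of Lemma \ref{lem:block}, a character gives $\cS\cong\cS'$. In case (b), the data $\Delta$, $\dim N$, $\dim O$ determine the isomorphism class, unless $O=O_\rho$ and $\dim N\in\{1,2\}$. In that event both graphs are split with three half edges, and they have the same diagonal part, invariant under $(12)$. Lemma \ref{lem:KP} then gives the claim.

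Suppose that $w$ is reducible. We may assume that it is diagonal: this is automatic if $\rho_1\ne\rho_2$, and otherwise we diagonalize $C$ and $\ad w(C)$. Write $\ad v(e_{ij})=e_{ij}\otimes g_{ij}$, so that
\[
\langle e_{ij},p_\cS e_{kl}\rangle\,g_{ij}=\langle e_{ij},p_{\cS'}e_{kl}\rangle\,g_{kl}.
\]
If $\cS$ is not split in this basis, then, as in step [2] above, all $g_{ij}$ are scalar multiples of powers of one unitary. They commute, so $\cS\cong\cS'$. If $\cS$ is split, then so is $\cS'$, with the same $\Delta$ and the same $\dim\cS_{ij}$. With at most two half edges the graphs are isomorphic. With three, we may write them as $\cS(\Delta,\eta)$ and $\cS(\Delta,\eta')$. Then $w=\diag(a,a')$, and Lemma \ref{lem:KP} with $a\ne0$ gives $\eta'=\pm\eta$.

For the last assertion, consider $\sum_{a,b,c}\Tr(Y_aY_bY_c)^2$, taken over a self-adjoint ONB of the graph. It is an isomorphism invariant. For $\cS(\Delta,\eta)$ it equals $\frac{81}4\mathrm{Re}\,\eta$ plus a term depending only on $\Delta$. So $\cS(\Delta,\eta)\cong\cS(\Delta,-\eta)$ forces $\eta=\pm i$. In that case, a transposition preserving $\Delta$ gives an isomorphism. If there is no such transposition, then $\Delta=\spn\{1,x\}$, where $x$ is real and traceless with entries of distinct moduli. The two graphs then have the same diagonal degree matrix, with simple spectrum. An isomorphism would be diagonal, and so it would preserve $\eta$.
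\end{proof}

\begin{rmk}
For two tracial graphs the proof does not need $\dim H<\infty$, because $\ad v$ preserves $\tau$ and hence the multiplicities of the degree matrix. So the same classification holds for quantum isomorphisms over arbitrary Hilbert spaces.
\end{rmk}

The positive half of the next statement comes from Gromada's twisted Cayley graphs \cite{Gro}, and it is also remarked in \cite{HJKS}.

\begin{cor}\label{cor:classical}
A quantum graph on $(M_3,\psi)$ is quantum isomorphic to a classical graph if and only if $\psi=\tau$ and it is isomorphic to $\C1$, $\cD$, $\cP$, $\cD^c$ or $M_3$.
\end{cor}

\begin{proof}
Let $\alpha:M_3\to\C^k\otimes B(H)$ be a quantum isomorphism with $\dim H<\infty$. It is unitary and intertwines the operators $mm^\dagger$, so $\delta^2=k=9$. This forces $\psi=\tau$. The element $\alpha(A_\cS1)$ is central and $\alpha$ is injective, so $\cS$ is regular. The eigenvalues of $A_\cS$ are algebraic integers, so \eqref{eq:CH} excludes $\dim\cS^\circ=3,5$. Theorem \ref{thm:regular} leaves the five graphs.

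Conversely, put $U_g=U^{g_1}V^{g_2}$ for $g\in\Z_3^2$. Let $C\subset\Z_3^2$ consist of $0$ and $j$ lines through it, $0\le j\le4$. Then $x\mapsto\sum_{g\in C}U_gxU_g^*$ is a regular graph of degree $2j+1$, so all five graphs arise. The map $x\mapsto\sum_ge_g\otimes U_gxU_g^*$ sends the ONB $(U_g)$ to the characters of $\Z_3^2$, each tensored with a unitary. It is a quantum isomorphism with the Cayley graph of $(\Z_3^2,C)$.
\end{proof}

\section{Quantum automorphism groups of quantum graphs on $M_n$}

In section 4, a degree matrix with distinct eigenvalues forced lifts to be block diagonal, and the edges imposed relations among the blocks. The first device is taken from \cite{CSW}. With enough blocks, the second can impose any finite set of relations.

\begin{thm}\label{thm:frucht}
For a compact quantum group $G$, TFAE:
\begin{description}
\item[(1)] $G\cong\Qut(\cS)$ for a quantum graph $\cS$ on some $(M_n,\psi)$;
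\item[(2)] $G$ is the quantum automorphism group of a quantum graph on some finite quantum set;
\item[(3)] the $*$-algebra $\cO(G)$ is finitely presented.
\end{description}
In (1), $\psi$ can be chosen tracial if and only if $G$ is of Kac type.
\end{thm}

\begin{proof}
$(1)\implies(2)$ is trivial.

\noindent$(2)\implies(3)$ The finitely many defining relations present a Hopf $*$-algebra generated by a unitary corepresentation. Such an algebra embeds in its $C^*$-envelope \cite[section 1.6]{NT}, so it is $\cO(G)$.

\noindent$(3)\implies(1)$ For each irreducible representation $h^\alpha$ of $G$ on $V_\alpha$, choose a basis in which its Woronowicz matrix $\rho_\alpha$ is diagonal. Then $\rho_\alpha^{1/2}\bar h^\alpha\rho_\alpha^{-1/2}$ is unitary. Fix a self-conjugate generating representation containing the trivial one. Let $I_k$ be the set of irreducible components of its $k$-th tensor power. Let $\mathcal A_k$ be the universal $*$-algebra generated by matrices $v^\alpha$, $\alpha\in I_k$, subject to these conditions:
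\begin{itemize}
\item $v^\alpha$ and $\rho_\alpha^{1/2}\bar v^\alpha\rho_\alpha^{-1/2}$ are unitary;
\item for $\alpha,\beta,\gamma\in I_k$, every $G$-map $T:V_\gamma\to\Hom(V_\beta,V_\alpha)$ intertwines $v^\gamma$ with $x\mapsto v^\alpha(x\otimes1)v^{\beta*}$.
\end{itemize}
The second condition makes $v^\alpha=1$ for trivial $\alpha$. It also shows inductively that $\mathcal A_k$ is generated by the $v^\alpha$ with $\alpha\in I_1$. So the maps $\mathcal A_k\to\mathcal A_{k+1}$ are onto. In the direct limit, the span of the entries of all $v^\gamma$ contains $1$ and is closed under $(a,b)\mapsto ab^*$, so it is the whole algebra. The limit is therefore $\cO(G)$, by the Peter--Weyl theorem. By (3), the kernel of $\mathcal A_1\to\cO(G)$ is finitely generated. Hence $\mathcal A_k=\cO(G)$ for some $k$, which we fix.

Choose bases of the spaces of maps $T$ above. Let $h$ be the direct sum of the following irreducible blocks:
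\begin{itemize}
\item trivial blocks $t_0,\dots,t_M$, for a large $M$;
\item a block $r_\alpha\cong V_\alpha$ for each $\alpha\in I_k$;
\item blocks $a_T\cong V_\alpha$ and $b_T\cong V_\beta$ for each basis element $T:V_\gamma\to\Hom(V_\beta,V_\alpha)$.
\end{itemize}
Let $n=\dim h$, and let $\rho$ be the normalized direct sum of the Woronowicz matrices of the blocks. Write $e_{ij}$ for the matrix units among the $t_i$. Consider the following subspaces of $M_n$, where (ii) and (iii) use each index $i,j$ at most once in total:
\begin{description}
\item[(i)] the lines $\C\sum_ie_{i,i+1}$ and $\C(e_{02}+e_{25})$;
\item[(ii)] for each block $c=a_T$ or $b_T$, of type $\alpha$ say, the graph of the identity map $\Hom(t_i,r_\alpha)\to\Hom(t_j,c)$;
\item[(iii)] for each $T$, the graph of $T:\Hom(t_i,r_\gamma)\to\Hom(b_T,a_T)$.
\end{description}
These subspaces and their adjoints are mutually orthogonal. Their sum $E$ is invariant under $\ad h$, and it is graded because $\rho^{it}$ is, up to a scalar, the value of $h$ at a Woronowicz character. Within each subspace, the block components have distinct domains and distinct ranges. So $D_E$ is block diagonal. As it is fixed by $\ad h$, it is scalar on each block.

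Consider the sphere of self-adjoint block scalar matrices $x$ with $\varphi(x)=0$ and $\varphi(x^2)=1$. For distinct blocks $c,c'$, the analytic function $x_c^2-x_{c'}^2$ is not constant on it. So we can choose $x$ such that $x^2+D_E$ takes distinct values on distinct blocks. Put $\cS=\C1\oplus\C x\oplus E$. Then $h$ is a lift from $\cS$ to itself.

Let $v$ be any lift from $\cS$ to itself. It commutes with $D_\cS=1+x^2+D_E$, so it is block diagonal. After right multiplication by a unitary, $v_{t_0}=1$. The first line in (i) shows that $g=v_{t_i}v_{t_{i+1}}^*$ is independent of $i$, and the second gives $g^2=g^3$. So all $v_{t_i}$ equal $1$. The graph of a map is invariant exactly when the map is an intertwiner. Thus (ii) gives $v_c=v_{r_\alpha}$, and (iii) gives the relations of $\mathcal A_k=\cO(G)$. Hence $v=\pi(h)$ for some $\pi$, and Lemma \ref{lem:recog} yields $\Qut(\cS)\cong G$.

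If $G$ is of Kac type, then every $\rho_\alpha$ is $1$, so $\psi=\tau$. Conversely, quantum subgroups of $\Qut(M_n,\tau)$ are of Kac type.
\end{proof}

\begin{cor}
Every compact Lie group, and the dual of every finitely presented group, is the quantum automorphism group of a quantum graph on some $(M_n,\tau)$. The dual of a finitely generated group that is not finitely presented is a compact matrix quantum group which is not the quantum automorphism group of any finite quantum graph.
\end{cor}

\begin{proof}
Finitely generated commutative algebras, and group algebras of finitely presented groups, are finitely presented. Let $\Gamma$ be finitely generated but not finitely presented. Then $\C[\Gamma]$ is the limit of an infinite sequence of noninjective surjections between finitely generated group algebras, so it is not finitely presented.
\end{proof}

\section*{Concluding Remarks}

Our computation on $M_3$ rests on the fact that a nontrivial fixed algebra contains a projection of rank one, which reduces the problem to $M_2$. On $M_4$ this fails for the splitting $2+2$. Theorem \ref{thm:frucht} shows that the possible quantum groups become as varied as finitely presented groups when $n$ grows. It would be interesting to know whether some tracial $M_n$ already carries infinitely many of them, and to find the least such $n$.

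We have not treated directed graphs on $M_3$, nor the graphs that are undirected only in the KMS sense considered in \cite{KS}. For nontracial states their operator spaces need not be graded, so Proposition \ref{prop:lift} would have to be modified.

\end{document}
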